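\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.25in,top=1.35in,right=1.25in,bottom=1.35in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\ky}{\mathcal{Y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
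\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}

\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\begin{document}

\title[Plane curves of odd degree]{The moduli spaces of plane curves of odd degree are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of plane curves of degree $d$ is rational over $\QQ$ for every $d\equiv 3 \pmod 4$. This includes the degrees $7$, $11$, $15$, and $23$, left open over $\CC$ by B\"ohning, Graf von Bothmer, and Kr\"oker, and it completes the solution of the rationality problem for complex plane curves of odd degree. The proof replaces a ternary form by a skew-symmetric matrix of conics, and it needs no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

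Let $C(d)$ be the moduli space of plane curves of degree $d$ up to projective equivalence. It is a quotient of a projective space by $\PGL_3$, so it is unirational, and a classical problem of invariant theory asks whether it is rational. Over the complex numbers, N. I. Shepherd-Barron gave a positive answer for all $d\equiv 1\pmod 4$ and for $d\equiv 1\pmod 9$, $d\geq 19$, in \cite{SB}. P. I. Katsylo treated the large multiples of $3$ in \cite{Katsylo3k} and the quartics in \cite{Katsylo3}.

Further progress relied on computer calculations. C. B\"ohning and H.-C. Graf von Bothmer proved in \cite{BvB} that $C(d)$ is rational for all sufficiently large $d$. Together with J. Kr\"oker, they showed in \cite{BvBK} that $C(d)$ is rational over $\CC$ except possibly for
\begin{equation}\label{list}
d=6,\ 7,\ 8,\ 11,\ 12,\ 14,\ 15,\ 16,\ 18,\ 20,\ 23,\ 24,\ 26,\ 32,\ 48.
\end{equation}
These works start from a map defined on the space of ternary forms, either a polynomial covariant of low degree or a fibration by linear subspaces, and the values in \eqref{list} are those for which no suitable map was found.

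The four odd numbers in \eqref{list} are congruent to $3$ modulo $4$. Our main result covers this whole congruence class, over any field of characteristic zero.

\begin{thm}\label{main thm}
Let $k$ be a field of characteristic zero and let $d\equiv 3\pmod 4$ be a positive integer. Then $C(d)$ is rational over $k$.
\end{thm}

In particular, the $127$-dimensional moduli space of plane curves of degree $15$ is rational over $\QQ$. This is the only odd degree in \eqref{list} that is divisible by $3$. For such degrees the centre of $\mathrm{SL}_3$ acts trivially on the forms, and there is no covariant point or line with which to reduce the group. Together with the result of Shepherd-Barron, Theorem \ref{main thm} settles the problem in odd degree.

\begin{thm}\label{odd thm}
The moduli space of complex plane curves of degree $d$ is rational for every odd $d$.
\end{thm}

We prove nothing about the even degrees in \eqref{list}. Remark \ref{even} explains where the method stops.

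The proof compares two fibrations of the space of skew-symmetric $N\times N$ matrices of conics, where $d=2N-3$ and $N$ is odd. The first one is given by the structure theorem of D. Buchsbaum and D. Eisenbud \cite{BE}. It maps onto the space of plane curves of degree $d$, and its general fibres are the congruence classes of matrices. This Pfaffian description of ternary forms is familiar from the study of sums of powers, see \cite{IK} and \cite{RS}. To get the second one, we read the matrix as a $2$-form on a vector space of odd dimension $3N$ and take its kernel. The use of such kernels is the $2$-form trick of \cite{SB}, and Katsylo applied it on a tensor product, to nets of quadrics, in his work on curves of genus $5$ \cite{Katsylo5}. The new point is to apply it to the syzygies of the apolar ideal of a form. The kernel singles out a $3\times 3$ block of the matrix, and this block turns out to be a plane cubic. Its $2$-form is the one used by G. Ottaviani in \cite{Ottaviani} to write the Aronhold invariant as a Pfaffian. As a result, $C(d)$ becomes a quotient of a vector bundle over the space of cubics, where the no-name lemma applies.

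Section \ref{section quotients} collects the facts on rational quotients and on plane cubics that we need. In section \ref{section pfaffian} we describe $C(d)$ by matrices of conics. In section \ref{section cubic} we construct the vector bundle over the space of cubics. In section \ref{section rationality} we show that its quotient is rational and prove the two theorems.

\section{Rational quotients}\label{section quotients}

\subsection{Conventions and standard tools.}

Throughout, $k$ is a field of characteristic zero and $V$ is a $k$-vector space of dimension $3$, with basis $e_1,e_2,e_3$ and dual basis $x_1,x_2,x_3$. Varieties are geometrically irreducible, and $X\sim X'$ means that $X$ and $X'$ are birational over $k$. Statements about orbits and stabilizers refer to geometric points. The projective space $\PP(R)$ parametrizes lines in $R$, and we use the same letter for a vector bundle and for its total space.

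If a connected linear algebraic group $G$ acts on $X$, then $X/G$ denotes any variety with function field $k(X)^G$. Thus
\[C(d)=\PP(\Sym^d V)/\PGL(V).\]
An action is generically free if a general point has trivial stabilizer.

\begin{lem}\label{slice}
Let $G$ act on a variety $X$.
\begin{enumerate}
\item If $X\rightarrow B$ is a dominant morphism whose non-empty fibres are $G$-orbits, then $X/G\sim B$.
\item If $X\rightarrow G/P$ is an equivariant morphism whose fibre over the base point is a variety $X_0$, then $X/G\sim X_0/P$.
\end{enumerate}
\end{lem}
\begin{proof}
See \cite[\S 2]{PV} for an algebraically closed field. The natural maps between the function fields are defined over $k$, so the general case follows by Galois descent.
\end{proof}

The next statement is the no-name lemma, see \cite{BK} and \cite{CTS}.

\begin{lem}\label{noname}
Assume that $G$ acts generically freely on $X$, and let $\kf$ be a $G$-equivariant vector bundle of rank $r$ over $X$. Then
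\[\kf/G\sim X/G\times \Aff^r\qquad\text{and}\qquad \Gr(s,\kf)/G\sim X/G\times\Aff^{s(r-s)}\]
for $0\leq s\leq r$.
\end{lem}
\begin{proof}
A dense invariant open subset of $X$ is a $G$-torsor over a model of $X/G$. The bundle $\kf$ descends along this torsor, and the descended bundle is trivial at the generic point.
\end{proof}

We will also use the following theorem of E. Formanek.

\begin{thm}\label{formanek}
The quotient $\End(V)^{\oplus 2}/\PGL(V)$ for the action by simultaneous conjugation is rational over $k$.
\end{thm}
\begin{proof}
See \cite{Formanek}.
\end{proof}

This action is generically free, since two general matrices generate the algebra $\End(V)$.

\subsection{Weights and plane cubics.}

\begin{defn}
A $\GL(V)$-equivariant vector bundle over a $\PGL(V)$-variety has weight $w$ if every scalar $s\in\GL(V)$ acts on its fibres as multiplication by $s^w$.
\end{defn}

Weights add under tensor products, and the bundles of weight $0$ are exactly the $\PGL(V)$-equivariant ones. For a plane cubic $f$, we write $\Aut(f)$ for its stabilizer in $\PGL(V)$.

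\begin{lem}\label{heisenberg}
Let $f$ be a smooth plane cubic with $j(f)\neq 0,1728$, and let $\kf$ be a non-zero equivariant vector bundle of weight prime to $3$ over an invariant open set of cubics containing $f$. Then the finite group $\Aut(f)$ acts faithfully on $\PP(\kf_f)$.
\end{lem}
\begin{proof}
We may assume that $k$ is algebraically closed and that $f$ is in Hesse form. Then $\Aut(f)=(\ZZ/3)^2\rtimes\ZZ/2$, where $\ZZ/2$ acts by inversion. The subgroup $(\ZZ/3)^2$ is generated by the cyclic permutation of the coordinates and by $\mathrm{diag}(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of unity (see \cite[\S 3.1]{Dolgachev}).

For each $g\neq 1$ in $(\ZZ/3)^2$ there is an element $g'\in(\ZZ/3)^2$ such that the commutator of lifts of $g$ and $g'$ to $\GL(V)$ is the scalar $\zeta$. This scalar acts non-trivially on $\kf_f$, so a lift of $g$ cannot act on $\kf_f$ as a scalar. Hence, the kernel of the action on $\PP(\kf_f)$ meets $(\ZZ/3)^2$ trivially. It is then a normal subgroup of order at most $2$, so it is central. The centre of $\Aut(f)$ is trivial.
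\end{proof}

\section{Skew-symmetric matrices of conics}\label{section pfaffian}

\subsection{Pfaffian ideals.}

From now on $d\equiv 3\pmod 4$ and $d\geq 7$. We write
\[d=2N-3,\qquad h=N-3=\frac{d-3}{2},\]
so that $N\geq 5$ is odd and $h\geq 2$ is even. Let $H$ be a vector space of dimension $N$ and put
\[R:=\Sym^2V^\ast\otimes\wedge^2H^\ast.\]
An element $T\in R$ is a skew-symmetric bilinear map $H\times H\rightarrow\Sym^2V^\ast$. In a basis of $H$ it is a skew-symmetric matrix of quadratic forms in the ring $S:=k[x_1,x_2,x_3]$.

Let $p=p(T)$ be the column vector of the signed Pfaffians of order $N-1$ of $T$. Its $N$ entries are forms of degree $N-1$, and $Tp=0$. Up to a scalar, $p$ is an element of $H\otimes S_{N-1}$ that does not depend on the basis. We denote by $I(T)\subseteq S$ the ideal generated by its entries, and by $\Omega\subseteq\PP(R)$ the open set where these entries have no common zero in $\PP(V)$.

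\begin{lem}
The set $\Omega$ is not empty.
\end{lem}
\begin{proof}
The common zeros are the points at which $T$ has rank at most $N-3$. The skew-symmetric matrices of rank at most $N-3$ have codimension $3$ in $\wedge^2H^\ast$, and evaluation at a non-zero vector of $V$ is a surjective linear map $R\rightarrow\wedge^2H^\ast$. Thus, the pairs formed by a matrix and a common zero have codimension $3$ in $R\times\PP(V)$, and they cannot dominate $R$.
\end{proof}

\begin{thm}\label{BE}
Let $[T]\in\Omega$. Then
\[0\rightarrow S(-2N)\xrightarrow{\ p\ }S(-N-1)^{\oplus N}\xrightarrow{\ T\ }S(-N+1)^{\oplus N}\xrightarrow{\ p^t\ }S\]
is a minimal free resolution of $S/I(T)$. In particular, the entries of $p$ are linearly independent, and $S/I(T)$ is an Artinian Gorenstein algebra with socle in degree $2N-3=d$.
\end{thm}
\begin{proof}
See \cite[Theorem~2.1]{BE}. The twists are determined by the degrees of the entries of $T$ and $p$.
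\end{proof}

\subsection{A model for the moduli space.}

By Theorem \ref{BE}, the graded piece $I(T)_d$ is a hyperplane in $\Sym^dV^\ast$, that is, a point of $\PP(\Sym^dV)$. We obtain a morphism
\[\Phi:\Omega\rightarrow\PP(\Sym^dV),\]
which is defined over $k$, invariant under $\GL(H)$, and equivariant under $\GL(V)$. The point $\Phi([T])$ determines the ideal $I(T)$, because the multiplication pairings of $S/I(T)$ into degree $d$ are perfect.

\begin{pr}\label{model}
The morphism $\Phi$ is dominant and its non-empty fibres are $\GL(H)$-orbits. Consequently,
\[C(d)\sim\PP(R)/(\GL(V)\times\GL(H)).\]
\end{pr}
\begin{proof}
For the first claim we may assume that $k$ is algebraically closed. We begin with the following observation, valid for $[T]\in\Omega$ and $p=p(T)$:
\begin{equation}\label{scalar}
\text{a constant matrix $g$ such that $Tgp=0$ is a scalar matrix.}
\end{equation}
Indeed, the kernel of $T$ is generated by $p$ according to Theorem \ref{BE}. Comparing degrees, we get $gp=\lambda p$ with $\lambda\in k$. Since the entries of $p$ are linearly independent, $g=\lambda$.

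Assume that $\Phi([T])=\Phi([T'])$. Then $I(T)=I(T')$, so the entries of $p(T)$ and those of $p(T')$ are two bases of the same vector space. After moving $T'$ in its $\GL(H)$-orbit, we may assume that $p(T')$ is proportional to $p=p(T)$. The columns of $T$ and the columns of $T'$ are now two bases of the space of quadratic syzygies of $p^t$. Hence, $T'=Tg$ for a constant matrix $g$. We have $Tgp=T'p=0$, so $[T']=[T]$ by \eqref{scalar}. This proves that the non-empty fibres are orbits.

If $g\in\GL(H)$ stabilizes $[T]$, then $g^tTg$ is proportional to $T$. This gives $Tgp=0$, and $g$ is a scalar by \eqref{scalar}. Thus, all the orbits in $\Omega$ have dimension $N^2-1$, and the image of $\Phi$ has dimension
\[\bigl(3N(N-1)-1\bigr)-(N^2-1)=2N^2-3N=\binom{2N-1}{2}-1=\dim\PP(\Sym^dV).\]
Therefore, $\Phi$ is dominant. By Lemma \ref{slice}, it identifies the function field of $\PP(\Sym^dV)$ with $k(\PP(R))^{\GL(H)}$. We conclude by taking $\GL(V)$-invariants.
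\end{proof}

\section{Reduction to plane cubics}\label{section cubic}

\subsection{The associated \texorpdfstring{$2$}{2}-form.}

We regard quadratic forms as symmetric bilinear forms. Each $T\in R$ then defines a skew-symmetric form $\omega_T$ on $V\otimes H$ by
\[\omega_T(v\otimes a,\,w\otimes b):=T(a,b)(v,w).\]
Its kernel is non-zero, since $\dim (V\otimes H)=3N$ is odd.

Fix a decomposition $H=V^\ast\oplus U$, where $\dim U=h$, and set $W:=U^\ast$. Let
\[\kappa:=\sum_{i=1}^3e_i\otimes x_i\in V\otimes V^\ast\subseteq V\otimes H,\qquad R_\kappa:=\{T\in R:\kappa\in\ker\omega_T\}.\]
We write $T=(T_0,T_1,T_2)$ for the restrictions of $T$ to $V^\ast\times V^\ast$, $V^\ast\times U$, and $U\times U$. Finally, let $Y$ be the kernel of the surjective contraction map
\[\Hom(V^\ast,\Sym^2V^\ast)\rightarrow V^\ast,\qquad\varphi\mapsto\sum_{i=1}^3\varphi(x_i)(e_i,-).\]
It is a representation of $\GL(V)$ of dimension $15$ and weight $-1$.

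\begin{lem}\label{blocks}
The three blocks of $T$ give a decomposition $R_\kappa=R_0\oplus R_1\oplus R_2$ into representations of $\GL(V)\times\GL(W)$, where
\[R_0=\Sym^3V^\ast\otimes\det V,\qquad R_1=Y\otimes W,\qquad R_2=\Sym^2V^\ast\otimes\wedge^2W.\]
Moreover, $T_0(-,\beta)\in Y$ for all $T_0\in R_0$ and all $\beta\in V^\ast$.
\end{lem}
\begin{proof}
We have $T\in R_\kappa$ if and only if $\sum_iT(x_i,b)(e_i,-)=0$ for every $b\in H$, that is, if and only if the restriction of $T(-,b)$ to $V^\ast$ belongs to $Y$ for every $b$. This puts no condition on $T_2$. For $b\in U$ it says that $T_1\in Y\otimes W$, and for $b\in V^\ast$ it is the condition on $T_0$ in the last claim.

It remains to make this condition explicit. The chosen basis trivializes $\det V$ and identifies $\wedge^2V^\ast$ with $V$ by $x_a\times x_b=\sum_c\varepsilon_{abc}e_c$, where $\varepsilon$ is the alternating symbol. Write
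\[T_0(\alpha,\beta)(v,w)=t(v,w,\alpha\times\beta),\]
where $t$ is a trilinear form on $V$ that is symmetric in its first two arguments. The condition becomes $\sum_{i,c}\varepsilon_{ibc}\,t(e_i,w,e_c)=0$ for all $b$ and $w$. It means that $t$ is also symmetric in its first and third arguments. Hence, $t$ is a cubic form.
\end{proof}

Observe that $R_0$ has weight $0$ and that $\PP(R_0)$ is the space of cubics in $\PP(V)$. For $T_0\in R_0$, the form $\omega_{T_0}$ on $V\otimes V^\ast$ descends to the $8$-dimensional space $(V\otimes V^\ast)/k\kappa$. Its Pfaffian is the Aronhold invariant, as shown in \cite{Ottaviani}. We only need to know that it is non-zero, and we include the computation.

\begin{lem}\label{corank one}
For general $T_0\in R_0$ we have $\ker\omega_{T_0}=k\kappa$. For general $T\in R_\kappa$ we have $\ker\omega_T=k\kappa$.
\end{lem}
\begin{proof}
Both conditions are open, so one example of each is enough. Let $t(e_i,e_j,e_c)$ be $1$ if $i$, $j$, $c$ are distinct, and $0$ otherwise. Then
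\[\omega_{T_0}(e_i\otimes x_a,\,e_j\otimes x_b)=\sum_c\varepsilon_{abc}\,t(e_i,e_j,e_c)\]
is $\pm1$ if $i\neq j$ and $\{a,b\}=\{i,j\}$, and it is $0$ otherwise. Thus, $V\otimes V^\ast$ is the orthogonal sum of the three non-degenerate planes $\langle e_i\otimes x_j,\,e_j\otimes x_i\rangle$, $i<j$, and the span of the vectors $e_i\otimes x_i$. On this span the matrix of the form is
\[\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix},\]
whose kernel is generated by $\kappa$.

Since $h$ is even, there is a symplectic form $\eta\in\wedge^2W$ on $U$. Choose a non-degenerate $q\in\Sym^2V^\ast$ and take $T=(T_0,0,q\otimes\eta)$. Then $\omega_T$ is the orthogonal sum of $\omega_{T_0}$ and the non-degenerate form $q\otimes\eta$ on $V\otimes U$.
\end{proof}

Let $P\subseteq\GL(V)\times\GL(H)$ be the stabilizer of $\kappa$. It consists of the pairs $(g,g')$ such that $g'$ preserves $V^\ast\subseteq H$ and acts on it by the contragredient of $g$. Hence,
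\[P=\Hom(U,V^\ast)\rtimes(\GL(V)\times\GL(W)).\]

\begin{pr}\label{parabolic}
We have $C(d)\sim\PP(R_\kappa)/P$.
\end{pr}
\begin{proof}
The tensors of rank $3$ form a single orbit $O\subseteq\PP(V\otimes H)$ of $\GL(V)\times\GL(H)$, namely the orbit of $[\kappa]$. Let $X\subseteq\PP(R)$ be the invariant open set where $\ker\omega_T$ is a line belonging to $O$. It is not empty by Lemma \ref{corank one}. The morphism $X\rightarrow O$ given by $[T]\mapsto\ker\omega_T$ is equivariant, and its fibre over $[\kappa]$ is a dense open subset of $\PP(R_\kappa)$. The stabilizer of $[\kappa]$ is generated by $P$ and the scalars of $\GL(H)$, which act trivially on $\PP(R)$. The claim follows from Lemma \ref{slice} and Proposition \ref{model}.
\end{proof}

\subsection{A vector bundle over the space of cubics.}

Let $\kc\subseteq\PP(R_0)$ be the set of smooth cubics $[T_0]$ such that $j\neq0,1728$ and $\ker\omega_{T_0}=k\kappa$. It is the complement of a $\PGL(V)$-invariant hypersurface, so it is affine. Since $\GL(V)$ is linearly reductive, every short exact sequence of $\GL(V)$-equivariant vector bundles over $\kc$ splits equivariantly. The line bundle $\ko(1)$ on $\kc$ has weight $0$.

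By Lemma \ref{blocks}, the rule $\beta\mapsto T_0(-,\beta)$ defines an equivariant map
\[\iota:V^\ast\otimes\ko\rightarrow Y\otimes\ko(1).\]
It is injective on every fibre. Indeed, if $T_0(-,\beta)=0$, then $V\otimes\beta\subseteq\ker\omega_{T_0}=k\kappa$, and thus $\beta=0$. We choose an equivariant complement $\ky$ to its image, and we put $\ks:=\Sym^2V^\ast\otimes\ko(1)$. The bundle $\ky$ has rank $12$ and weight $-1$, while $\ks$ has rank $6$ and weight $-2$. Therefore, the vector bundle
\[\ke:=(\ky\otimes W)\oplus(\ks\otimes\wedge^2W)\]
is equivariant under the group
\[\Gamma:=(\GL(V)\times\GL(W))/\{(s,s):s\in\Gm\}.\]
This group is an extension of $\PGL(V)$ by $\GL(W)$, and it acts on $\kc$ through $\PGL(V)$.

\begin{pr}\label{bundle}
We have $C(d)\sim\ke/\Gamma$.
\end{pr}
\begin{proof}
The open subset $X\subseteq\PP(R_\kappa)$ where $[T_0]\in\kc$ is $P$-invariant. As a $\GL(V)\times\GL(W)$-variety, it is the total space of
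\[(R_1\oplus R_2)\otimes\ko(1)=\bigl(\iota(V^\ast\otimes\ko)\otimes W\bigr)\oplus\ke.\]
An element $u\in\Hom(U,V^\ast)=V^\ast\otimes W$ corresponds to the automorphism of $H$ that fixes $V^\ast$ pointwise and sends $b\in U$ to $b+u(b)$. Pulling $T$ back by this automorphism leaves $T_0$ unchanged and replaces $T_1(\alpha,b)$ by
\[T_1(\alpha,b)+T_0(\alpha,u(b)).\]
In other words, it adds $\iota(u)$ to the block $T_1$. Hence, every point of $X$ is carried into $\ke$ by exactly one $u$, which depends algebraically on the point. The resulting morphism $X\rightarrow\ke$ is $\GL(V)\times\GL(W)$-equivariant, and its fibres are the orbits of $\Hom(U,V^\ast)$. Thus, $X/P\sim\ke/\Gamma$, and we conclude by Proposition \ref{parabolic}.
\end{proof}

\section{Rationality}\label{section rationality}

\subsection{Generically free summands.}

We look for a small direct summand of $\ke$ on which $\Gamma$ already acts generically freely. The partial derivatives of a smooth cubic are linearly independent, so the polar conics form an equivariant subbundle of $\ks$ of rank $3$. Let $\kn\subseteq\ks$ be this subbundle. It is an equivariant direct summand of weight $-2$. We obtain two $\Gamma$-equivariant direct summands of $\ke$:
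\[\ke_1:=\ky\otimes W,\qquad\ke_2:=(\ky\otimes W)\oplus(\kn\otimes\wedge^2W).\]

\begin{lem}\label{free}
The group $\Gamma$ acts generically freely on $\ke_1$ if $h<12$, and on $\ke_2$ for every $h$.
\end{lem}
\begin{proof}
We may assume that $k$ is algebraically closed and work in the fibre over an arbitrary point $f\in\kc$. The stabilizer of $f$ in $\Gamma$ is an extension of $\Aut(f)$ by $\GL(W)$.

Let $h<12$. A general point $y\in\ky_f\otimes W$ is an injective map $W^\ast\rightarrow\ky_f$ whose image is a general point of $\Gr(h,\ky_f)$. The finite group $\Aut(f)$ acts faithfully on this Grassmannian by Lemma \ref{heisenberg}. Hence, the stabilizer of $y$ is contained in $\GL(W)$. It is trivial because $y$ is injective.

Now let $(y,\nu)$ be a general point of the fibre of $\ke_2$, and consider the Pfaffian $\Pf(\nu)\in\Sym^{h/2}\kn_f\otimes\det W$. We claim that it is non-zero and that its class in $\PP(\Sym^{h/2}\kn_f)$ has trivial stabilizer in $\Aut(f)$. This is an open condition on $\nu$. By Lemma \ref{heisenberg}, it holds for $\nu=n\otimes\eta$ with $n\in\kn_f$ general and $\eta$ non-degenerate, since the Pfaffian is then a non-zero multiple of $n^{h/2}$. The claim follows, and so any element $g$ stabilizing $(y,\nu)$ belongs to $\GL(W)$.

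After choosing bases of $\kn_f$ and $\ky_f$, we see that $g$ fixes two general tensors $\nu_1,\nu_2\in\wedge^2W$ and two general vectors $y_1,y_2\in W$. Regard $\nu_1$ and $\nu_2$ as maps $W^\ast\rightarrow W$. Then $g$ commutes with $\nu_2\nu_1^{-1}$. The characteristic polynomial of this endomorphism is proportional to $\Pf(\lambda\nu_1-\nu_2)^2$, and $\Pf(\lambda\nu_1-\nu_2)$ has $h/2$ distinct roots. Thus, $g$ preserves each summand in the decomposition of $W$ into $h/2$ generalized eigenspaces of dimension $2$. The components of $y_1$ and $y_2$ span each of these summands, and they are fixed by $g$. Therefore, $g=1$.
\end{proof}

\begin{pr}\label{spare}
We have
\[C(d)\sim\ke_1/\Gamma\times\Aff^{3h(h-1)}\ \text{ if }h<12,\qquad C(d)\sim\ke_2/\Gamma\times\Aff^{3h(h-1)/2}\ \text{ for every }h.\]
\end{pr}
\begin{proof}
The total space of $\ke$ is a $\Gamma$-equivariant vector bundle of rank $6\binom h2$ over $\ke_1$, and of rank $3\binom h2$ over $\ke_2$. Apply Proposition \ref{bundle}, Lemma \ref{free}, and Lemma \ref{noname}.
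\end{proof}

\subsection{Counting variables.}

We now check that the affine factors in Proposition \ref{spare} are large enough to make the products rational.

\begin{pr}\label{level}
Let $\kf$ be a $\Gamma$-equivariant vector bundle over $\kc$ of rank at least $9$, and assume that $\Gamma$ acts generically freely on its total space. Then $\kf/\Gamma\times\Aff^{h^2+9}$ is rational over $k$.
\end{pr}
\begin{proof}
It suffices to find a representation $Z$ of $\Gamma$ of dimension $h^2+9$ such that $\Gamma$ acts generically freely on $\kc\times Z$ and $(\kc\times Z)/\Gamma\times\Aff^9$ is rational. Indeed, $\kf\times Z$ is an equivariant vector bundle over both $\kf$ and $\kc\times Z$, so Lemma \ref{noname} then gives
\[\kf/\Gamma\times\Aff^{h^2+9}\sim(\kf\times Z)/\Gamma\sim(\kc\times Z)/\Gamma\times\Aff^{\rk\kf}.\]

\textit{Case $1$}. $h=3e$ for some integer $e$.

Take $Z=\Hom(V^{\oplus e},W)\oplus\End(V)$. The subgroup $\GL(W)$ acts simply transitively on the isomorphisms $V^{\oplus e}\rightarrow W$. Hence, the stabilizer in $\Gamma$ of one such isomorphism maps isomorphically onto $\PGL(V)$. This group acts generically freely on $\kc\times\End(V)$, since each finite group $\Aut(f)$ acts faithfully on $\End(V)$. Thus, $\Gamma$ acts generically freely on $\kc\times Z$, and Lemmas \ref{slice} and \ref{noname} give
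\begin{align*}
(\kc\times Z)/\Gamma\times\Aff^9&\sim(\kc\times\End(V))/\PGL(V)\times\Aff^9\\
&\sim(\PP(R_0)\times\End(V)^{\oplus2})/\PGL(V)\\
&\sim\End(V)^{\oplus2}/\PGL(V)\times\Aff^9.
\end{align*}
In the last step we used that $R_0$ is a $10$-dimensional representation of $\PGL(V)$. The last variety is rational by Theorem \ref{formanek}.

\textit{Case $2$}. $h$ is prime to $3$.

Choose integers $a$ and $b$ with $3a+hb=1$, and consider the character $\chi(g,g')=\det(g)^a\det(g')^b$ of $\GL(V)\times\GL(W)$. Since $\chi(s,s)=s$, the kernel of $\chi$ maps isomorphically onto $\Gamma$. This makes $Z=V^{\oplus3}\oplus W^{\oplus h}$ a representation of $\Gamma$. The pairs of bases form an open subset of $Z$ isomorphic to $\GL(V)\times\GL(W)$, on which $\Gamma=\ker\chi$ acts freely with quotient $\Gm$. Therefore, $(\kc\times Z)/\Gamma\sim\Gm\times\Aff^9$ by Lemma \ref{noname}.
\end{proof}

For $h=2$ there are only six variables available, so we need a better bound.

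\begin{pr}\label{septics}
If $h=2$, then $\ke_1/\Gamma\times\Aff^2$ is rational over $k$.
\end{pr}
\begin{proof}
Put $G=\PGL(V)$ and let $\kg=\Gr(2,\ky)$ be the Grassmann bundle over $\kc$. Taking first the quotient by $\GL(W)$, we get $\ke_1/\Gamma\sim\kg/G$. The group $G$ acts generically freely on $\kg$ and on $B:=\kc\times\PP(V)$ by Lemma \ref{heisenberg}.

The tautological bundle $\mathcal U$ of $\kg$ has rank $2$ and weight $-1$. Hence, $\kg\times\PP(V)$ is the projectivization of the bundle $V\otimes(\det\mathcal U)^{-1}\otimes(\det V)^{-1}$ over $\kg$, which has weight $0$. On the other hand, the tautological line bundle $\mathcal L$ of $\PP(V)$ has weight $1$. Hence, $\kg\times\PP(V)$ is also the bundle of $2$-planes in $\ky\otimes\mathcal L$ over $B$, and $\ky\otimes\mathcal L$ has weight $0$. Lemma \ref{noname} gives
\[\kg/G\times\Aff^2\sim(\kg\times\PP(V))/G\sim B/G\times\Aff^{20}.\]
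Finally, $V\otimes\mathcal L^{-1}$ has weight $0$ over $B$, and $G$ acts simply transitively on the projective frames in $\PP(V)^4$. Therefore,
\[B/G\times\Aff^6\sim(\kc\times\PP(V)^4)/G\sim\kc,\]
which is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
The space $C(3)$ is birational to the $j$-line, so let $d\geq7$ and $h=(d-3)/2$. We use Proposition \ref{spare} in each of the following cases.

If $h=2$, then $C(7)\sim\ke_1/\Gamma\times\Aff^6$ is rational by Proposition \ref{septics}.

If $4\leq h\leq10$, then $C(d)\sim\ke_1/\Gamma\times\Aff^{3h(h-1)}$ and $3h(h-1)\geq h^2+9$. Hence, $C(d)$ is rational by Lemma \ref{free} and Proposition \ref{level}. This covers $d=11$, $15$, $19$, and $23$. For $d=15$, for instance, there are $90$ variables available and $45$ are needed.

If $h\geq12$, then $C(d)\sim\ke_2/\Gamma\times\Aff^{3h(h-1)/2}$ and
\[\frac{3h(h-1)}{2}-h^2=\frac{h(h-3)}{2}\geq9.\]
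Again, $C(d)$ is rational by Lemma \ref{free} and Proposition \ref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd thm}]
The case $d\equiv1\pmod4$ is proved in \cite{SB}, and the case $d\equiv3\pmod4$ is Theorem \ref{main thm}.
\end{proof}

\begin{rem}\label{even}
For even $d$, the apolar ideal of a general ternary form is generated by the Pfaffians of a skew-symmetric matrix of linear forms of size $d+3$. Through the identification $V^\ast\cong\wedge^2V$, such a matrix again defines a bilinear form on a space of odd dimension $3(d+3)$. However, this form is symmetric, so parity does not force it to have a kernel, and the construction of section \ref{section cubic} does not apply.
\end{rem}

\end{document}
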